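# Network Satisfaction with at most Four Atoms: An Elementary Proof of the Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Jahn, Knäuer, Konečný and Winkler showed that every relation algebra with at most four atoms has a network satisfaction problem in P or an NP-complete one. Their proof combines universal algebra, promise constraint satisfaction, computer checks and a companion paper on signed graphs. We give a short combinatorial proof. It starts from the same published list of algebras. Beyond that list, it needs only basic facts on representations, Ramsey's theorem, and classical results on satisfiability, colouring and betweenness.

## 1. Introduction

A relation algebra is an abstract description of a family of binary relations closed under Boolean operations, converse and composition. In the finite case its atoms can be viewed as colours for pairs of points, and composition specifies which coloured triangles are allowed. A representation is a colouring in which only allowed triangles occur, and each occurs on every edge where it fits. Some algebras have no representation [21].

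**Example 1.1.** The algebra $56_{65}$ has three symmetric colours $a,b,c$ and forbids the triangles $aaa$, $ccc$ and $cbb$. On a circle of length 6, choose a dense set in which no two points are at integer distance. Colour a pair $b$, $a$ or $c$ according as its distance lies in $(0,1)$, $(1,2)$ or $(2,3)$. This is a representation. We will see that every finite piece of every square representation of this algebra arises on the circle.

### 1.1. Network Satisfaction Problems and Their Complexity

The network satisfaction problem $\mathrm{NSP}(\mathbf A)$ asks whether a finite system of constraints from $\mathbf A$ can be satisfied in some representation of $\mathbf A$. It can be undecidable [18]. Algebras with at most three atoms were classified by Cristani and Hirsch [15], with corrections by Bodirsky and Knäuer [9]. Bodirsky, Jahn, Knäuer, Konečný and Winkler [8] then proved the following.

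**Theorem 1.2.** *For every relation algebra $\mathbf A$ with at most four atoms, $\mathrm{NSP}(\mathbf A)$ is in P or NP-complete.*

Their proof draws on Bulatov's dichotomy for conservative constraints, clone homomorphisms, the hardness of approximate graph colouring, several earlier classifications, and computer verification. Containment in NP for $56_{65}$ took a separate paper [7], which rests on a theorem of Truemper and on a forbidden-subgraph theorem from [6].

### 1.2. Contributions

We prove Theorem 1.2 without any of these tools. As in [8], we take the list of small algebras, and the non-representability of 31 of them, from the literature (Theorem 2.2). The main simplifications are these.

- **Hardness.** A forbidden monochromatic triangle lets constraints confine a variable to two or three points. This gives one hardness lemma for 46 of the 52 hard integral algebras with four atoms, with no knowledge of their representations. The same gadget handles four of the other six.
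- **Containment in NP.** A condition that can be read off the composition table replaces the amalgamation checks. For $56_{65}$ we recover the circle directly from an arbitrary representation, and the argument also treats $51_{65}$ and $23_{37}$.
- **Tractability.** One propagation rule and one recursive scheme, with a variant for forests, cover all tractable cases beyond 2-SAT.

Several ingredients are adapted from [8] and [7], and we credit them where they occur. We also recover the second theorem of [8], on pp-constructions (Corollary 7.2). We do not redo its classification of normal and fully universal representations, which Theorem 1.2 does not require.

## 2. Preliminaries

### 2.1. Relation Algebras and Networks

See [22] for the axioms of relation algebras. A *representation* of $\mathbf A$ is an isomorphism onto an algebra of subrelations of an equivalence relation $1$ on a set $B$, where the Boolean operations, $\mathrm{Id}$, converse $\breve{\ }$ and composition $\circ$ have their usual meaning. It is *square* if $1=B^2$. The algebra is *integral* if $\mathrm{Id}$ is an atom, and the other atoms are then its *diversity atoms*.

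A *network* is a finite set $V$ with labels $f\colon V^2\to A$. It is *satisfiable* if some map $s$ into some representation has $(s(x),s(y))\in f(x,y)$ for all $x,y$. We describe networks by listing constraints. Constraints on the same pair are intersected, and all other pairs have label $1$.

### 2.2. Colourings

Except in Section 3 and Corollary 7.2, $\mathbf A$ is finite, integral and representable.

A *colouring* of a nonempty set assigns an atom $xy$ to each ordered pair, such that $yx$ is the converse of $xy$, and $xy=\mathrm{Id}$ exactly when $x=y$. The triangle $pqm$ has $xz=p$, $zy=q$ and $xy=m$. It is *allowed* if $m\le p\circ q$ and *forbidden* otherwise. This does not depend on the order in which its points are listed. Triangles $ppp$ are *monochromatic*. A colouring is *consistent* if it has no forbidden triangle.

The atoms $a,b,c$ are symmetric and $r$ is not. We write $x\to y$ for $xy=r$, and call two points *adjacent* if $xy\le r\cup\breve r$. Thus:

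- $rrr$ is the transitive triangle and $rr\breve r$ the cyclic one;
- $rra$ is an induced directed path and $raa$ is a single arc;
- $rar$ and $arr$ consist of two non-adjacent points with a common in-neighbour or out-neighbour, respectively.

A *demand* is a tuple $(x,y,p,q)$ of two points and two atoms with $xy\le p\circ q$. A *witness* is a point $z$ with $xz=p$ and $zy=q$. Square representations are exactly the consistent colourings in which all demands have witnesses.

When there are at least two points, it suffices to consider *proper* demands, where $x\ne y$ and $p,q\neq\mathrm{Id}$. Indeed, if $p$ or $q$ is $\mathrm{Id}$, then $x$ or $y$ is a witness. For $(x,x,p,\breve p)$, pick $y\ne x$. Since $p\circ1=1$, there is a demand $(x,y,p,q)$, and its witness serves.

A finite colouring is *realizable* if it embeds into a square representation. The following construction is standard [21, 13].

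**Lemma 2.1.** *Let $\mathcal C$ be a class of finite consistent colourings. Suppose that every proper demand in a member of $\mathcal C$ has a witness in some extension belonging to $\mathcal C$. Then all members of $\mathcal C$ are realizable.*

*Proof.* A single point is realizable. Starting from a larger member, build a chain in $\mathcal C$ in which every proper demand is eventually witnessed. Its union is a square representation. ∎

### 2.3. The 2-Cycle Product

Call $\mathbf A$ *decomposable* if it contains an equivalence relation $e$ with $\mathrm{Id}<e<1$ such that $e\circ p=p$ for all atoms $p\not\le e$. This is the 2-cycle product of [13, 22]. The *inner algebra* consists of the elements below $e$. The *outer algebra* has the remaining atoms as its diversity atoms, with the same allowed triangles among them.

In a square representation, the colour between two $e$-classes is constant. Each class represents the inner algebra, and the quotient represents the outer one. Conversely, substituting square representations of the inner algebra for the points of one of the outer algebra creates only allowed triangles and witnesses every demand. Hence:

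> (D) The realizable colourings of $\mathbf A$ are those obtained by substituting realizable inner colourings for the points of a realizable outer colouring.

If $e$ is chosen maximal, the outer algebra is indecomposable.

### 2.4. The List of Algebras

**Theorem 2.2** (Andréka and Maddux [2]; Comer [12]; Maddux [22, Chapter 6]). *Every representable integral relation algebra with two, three or four atoms is decomposable or isomorphic to an algebra in Table 1 or Table 2 of Section 7.*

We use Maddux's numbering. The decomposable algebras are $1_7$–$4_7$, $1_{37}$–$12_{37}$ and $1_{65}$–$20_{65}$. All other algebras missing from the tables are among his 31 non-representable ones.

## 3. The Network Satisfaction Problem

**Lemma 3.1.** *It suffices to prove Theorem 1.2 for representable integral algebras with at least two atoms.*

*Proof.* The problem is trivial if $\mathbf A$ has no representation or has at most one atom. Otherwise write $\mathbf A$ as a product of simple algebras $\mathbf A_i$. Its representations are the disjoint unions of square representations of the $\mathbf A_i$ in which every factor occurs [19, Chapter 3].

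A solution lies within one member of such a union. So a network is satisfiable if and only if one of its projections to the factors is. Conversely, padding labels with zeros reduces $\mathrm{NSP}(\mathbf A_i)$ to $\mathrm{NSP}(\mathbf A)$. The dichotomy therefore passes from the factors to $\mathbf A$.

Now let $\mathbf A$ be simple but not integral. The atoms below $\mathrm{Id}$ partition any square representation into $k\ge2$ sets $B_i$. The $k^2$ rectangles $B_i\times B_j$ are disjoint nonzero elements of $\mathbf A$. Hence $k=2$ and each rectangle is an atom. In particular $B_i\times B_i\le\mathrm{Id}$, so $|B_i|=1$. The square representation is thus unique and has two points, and $\mathrm{NSP}(\mathbf A)$ is a special case of 2-SAT. ∎

For integral $\mathbf A$, a network is satisfiable exactly when it has a solution in a realizable colouring. That colouring needs at most $|V|$ points. So $\mathrm{NSP}(\mathbf A)$ is in NP whenever realizability is.

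## 4. Representations for Algebras with at most 4 Atoms

### 4.1. Representations of Bounded Size

**Lemma 4.1.** *If all monochromatic triangles of diversity atoms are forbidden, then only finitely many colourings are realizable, up to isomorphism.*

*Proof.* Order the points linearly and apply Ramsey's theorem to the colours $xy$ with $x<y$. ∎

### 4.2. A Helly Condition

The use of Helly properties to extend partial solutions is familiar from qualitative reasoning; see [20]. In this subsection, a *product* is an element $p\circ q$ with $p,q$ diversity atoms.

**Lemma 4.2.** *Suppose there is a diversity atom $m$ such that every product not above $m$ is either an atom or of the form $\mathrm{Id}\cup m'$, where $m'$ is a diversity atom below all products $p\circ\breve p\neq\mathrm{Id}$. Then every finite consistent colouring is realizable.*

*Proof.* First, any family of pairwise intersecting products has a common atom. If some member is an atom, take that atom. Otherwise, suppose that some member is $\mathrm{Id}\cup m'$ as in the statement. Every member contains $m'$ or $\mathrm{Id}$. A member containing $\mathrm{Id}$ has the form $p\circ\breve p$, so it contains $m'$ too. In the remaining case all members contain $m$.

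We apply Lemma 2.1. Let $(x,y,p,q)$ be a proper demand with no witness in the consistent colouring $X$. Add a point $z$ with $xz=p$ and $zy=q$. Suppose that $z$ has been consistently joined to a set $Y\supseteq\{x,y\}$, and let $v\in X\setminus Y$.

The products $vu\circ uz$, for $u\in Y$, intersect pairwise. Indeed, for $u,u'\in Y$, the allowed triangles on $u,u',v$ and $u,u',z$ can be erected on a common edge of a square representation. The colour between their apexes lies in both products.

So these products have a common atom. It is not $\mathrm{Id}$, since then $v$ would be a witness. Use it as the colour $vz$, add $v$ to $Y$, and repeat. ∎

The hypothesis is immediate if $m$ is *flexible*, that is, if no forbidden triangle has a side of colour $m$. It also holds in the following cases. For symmetric algebras only one of $p\circ q$ and $q\circ p$ is shown.

| Algebra | $m$ | Products not above $m$ |
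|---|---|---|
| $1_3$ | $r$ | $\breve r\circ\breve r=\breve r$ |
| $15_{37}$ | $a$ | $r\circ r=r$; $\breve r\circ\breve r=\breve r$ |
| $19_{37}$ | $r$ | $a\circ a=\mathrm{Id}$; $a\circ r=r\circ a=\breve r$ |
| $20_{37}$ | $r$ | $r\circ r=\breve r\circ\breve r=a$; $a\circ a=r\circ\breve r=\breve r\circ r=\mathrm{Id}\cup a$ |
| $22_{37}$ | $r$ | $a\circ a=\mathrm{Id}\cup a$ |
| $26_{65}$ | $b$ | $c\circ c=\mathrm{Id}$; $b\circ c=a$; $a\circ a=b\circ b=\mathrm{Id}\cup a$ |
| $27_{65}$ | $a$ | $c\circ c=\mathrm{Id}$; $a\circ c=b$ |
| $28_{65}$ | $b$ | $b\circ c=a$; $a\circ a=b\circ b=c\circ c=\mathrm{Id}\cup a$ |
| $46_{65}$ | $a$ | $c\circ c=\mathrm{Id}\cup b$ |
| $52_{65}$, $53_{65}$ | $a$ | $b\circ b=\mathrm{Id}\cup b$ |

For $22_{37}$, the condition on $m'$ holds because $aaa$, $arr$ and $rar$ are allowed. In the last two rows it holds because $baa$, $bbb$ and $bcc$ are allowed. Elsewhere it is visible in the table.

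### 4.3. Explicit Extension Rules

The next rules are close to those in [8].

**Proposition 4.3.** *For $13_{37}$, $30_{37}$, $29_{65}$, $30_{65}$ and $31_{65}$, every finite consistent colouring is realizable.*

*Proof.* Consider a proper demand $(x,y,p,q)$ with no witness. We add a witness $z$ and apply Lemma 2.1, using throughout that the triangle on $x,y,z$ is allowed.

*The algebra $13_{37}$* forbids $rr\breve r$, $rra$ and $rar$. Reading $\to$ as $<$, its consistent colourings are the *forests*: partial orders in which the points above any point form a chain. Up to exchanging $x$ and $y$, there are four cases.

- If $z$ is to be above both points, make it a greatest element.
- If $z$ is to be incomparable with both, make it isolated.
- If $z$ is to be above $x$ but not above $y$, then the required colour $zy$ equals $xy$. Replace $x$ by the chain $x<z$.
- Otherwise we may assume $z<x$, and that $z<y$ is required exactly when $x<y$. Add $z$ as a minimal element, below precisely the points $\ge x$.

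*The algebra $30_{37}$* forbids only $rar$, so the out-neighbours of each point must be pairwise adjacent.

- If neither $x\to z$ nor $y\to z$, give all other new pairs colour $a$. No old point gains an out-neighbour.
- If $x\to z$ and $zy\ne a$, put $v\to z$ for all other $v$. Then $z$ is adjacent to every point and has at most one out-neighbour.
- If $x\to z$ and $zy=a$, then $y$ is not an out-neighbour of $x$. Put $z\to v$ for all old out-neighbours $v$ of $x$, and use $a$ elsewhere. The out-neighbours of $x$ and of $z$ are pairwise adjacent, and no other point gains one.

*The algebras $29_{65}$, $30_{65}$ and $31_{65}$* all forbid $acc$, $bcc$ and $cbb$. In addition, $29_{65}$ forbids $abb$ and $30_{65}$ forbids $bbb$. Call a colour *transitive* if its union with $\mathrm{Id}$ is an equivalence relation. This holds for $c$, and in $29_{65}$ also for $b$.

If $p$ is transitive, join $z$ in colour $p$ to the whole $p$-class of $x$. Do the same for $q$ and $y$, and use $a$ elsewhere. There is no conflict, since a third point in both classes would be a witness. Transitive colours remain transitive, which settles $29_{65}$.

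In the other two algebras, a new triangle $cbb$ or $bbb$ must use a $b$-edge at $z$, say $zy$. Its third point $v$ is not $x$. So $zv=c=p$, $xv=c$ and $vy=b=q$, and $v$ was already a witness. ∎

### 4.4. The Algebras $17_{37}$ and $24_{65}$

Let $S$ be a set of diversity atoms. An *$S$-cut* of a colouring is a partition $X_1,\dots,X_k$, with $k\ge2$, such that for $i<j$ all pairs in $X_i\times X_j$ have one colour, which belongs to $S$. The colouring is then an *$S$-sum* of its parts.

The algebra $17_{37}$ forbids only $rra$, and $24_{65}$ forbids only $abc$. For them put, respectively,
$$\mathcal S=\{\{a\},\{r,\breve r\}\}\qquad\text{and}\qquad\mathcal S=\{\{a,b\},\{a,c\},\{b,c\}\}.$$

**Proposition 4.4.** *For these two algebras, the realizable colourings are exactly those built from single points by $S$-sums with $S\in\mathcal S$.*

*Proof.* We first apply Lemma 2.1 to the class built by sums. A triangle that meets several parts either has a point seeing the other two in the same colour, or has all its colours in $S$. Neither holds for $rra$ or $abc$, so the class is consistent.

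Consider a proper demand in $x,y$ for a point $z$. If $zy=xy$ is required, replace $x$ by the two-point colouring on $\{x,z\}$. The case $zx=yx$ is symmetric. If $xz=yz$ is required, take the sum of the whole colouring and $\{z\}$. The only remaining demand is for a cyclic triangle in $17_{37}$. Then the sum that separates $x$ from $y$ is an $\{r,\breve r\}$-sum, and we add $\{z\}$ to it as another part.

Conversely, we must find a cut in every realizable colouring $X$ with at least two points. Let $m$ be any colour of $24_{65}$, or $m=a$ for $17_{37}$. The forbidden triangle gives:

> (†) If $uv=m$, and $w\ne u,v$ has no $m$-edge to $u$ or $v$, then $wu=wv$.

So if the graph of $m$-edges is disconnected, its components form a cut. For $17_{37}$, a disconnected adjacency graph also gives a cut. Call these three, respectively two, graphs the *colour graphs*. It remains to show that one of them is disconnected.

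For $17_{37}$, there is no induced $a$-path $x_0,x_1,x_2,x_3$, as observed in [8]. Otherwise, take $t$ in the representation that completes $x_0,x_2$ to a cyclic triangle, and use (†) repeatedly.

- If $t$ were adjacent to $x_1$, then $tx_0=tx_1=tx_2$.
- If $tx_3=a$, then $x_0t=x_0x_3=x_0x_2$.
- Otherwise $x_3t=x_3x_1=x_3x_0$, and so $tx_2=tx_3=x_0x_3=x_0x_2$.

Each conclusion is impossible in a cyclic triangle.

What remains are classical results of Seinsche [25] and Gallai [16]. We include the short induction; compare Meyer's argument in [8]. The case $|X|=2$ is clear. Otherwise remove a point $v$, and let $U_1,\dots,U_k$, with $k\ge2$, be the components of a disconnected colour graph $G$ on $X\setminus\{v\}$. Suppose that all colour graphs on $X$ are connected. Then $v$ has a $G$-neighbour $u_i$ in every $U_i$, and a neighbour in every other colour graph.

For $17_{37}$, some $U_i$ contains a $G$-edge from a $G$-neighbour of $v$ to a non-neighbour. With $v$ and some $u_j$, $j\ne i$, this gives an induced four-point path in $G$. That path is self-complementary, so there is an induced $a$-path, a contradiction.

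For $24_{65}$, say $G$ has colour $a$, and take $w\in U_i$ with $vw=b$. Then $wu_j=b$ for all $j\ne i$. By (†), $U_i$ is joined to all other components in colour $b$. Likewise some component is joined to all others in colour $c$, which is impossible. ∎

### 4.5. The Algebras $23_{37}$, $51_{65}$ and $56_{65}$

The algebra $23_{37}$ forbids $aaa$, $rr\breve r$, $arr$ and $rar$. The algebra $56_{65}$ forbids $aaa$, $ccc$ and $cbb$, and $51_{65}$ forbids $abb$ as well. Define colours $\gamma_i$, for $i\in\mathbb Z_n$, by
$$n=3,\quad(\gamma_0,\gamma_1,\gamma_2)=(r,a,\breve r)\qquad\text{for }23_{37},$$
$$n=6,\quad(\gamma_0,\dots,\gamma_5)=(b,a,c,c,a,b)\qquad\text{for }51_{65},\,56_{65}.$$
Note that $\breve\gamma_i=\gamma_{-1-i}$.

A colouring is *circular* if it admits a linear order and *sectors* $k(x)\in\mathbb Z_n$ such that
$$xy=\gamma_{d(x,y)}\quad\text{for }x<y,\qquad\text{where }d(x,y)=k(y)-k(x).$$
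For $51_{65}$ we permit only even sectors. Geometrically, the sector is the integer part of a position on a circle of length $n$, and the order compares fractional parts.

The models for $51_{65}$ and $56_{65}$ are due to Comer [14] and Lukács (see [8]). The signs below, and the connection of $56_{65}$ with the circle, come from [7]. Step 3 extends the shortest-cycle argument used for $51_{65}$ in [8].

**Proposition 4.5.** *For these three algebras, a finite colouring is realizable if and only if it is circular.*

*Proof.* **Step 1: circular colourings are realizable.** Assign sectors to $\mathbb Q$ so that each permitted sector is dense. The resulting colouring contains all finite circular ones. We check that it is a representation.

Let $x<y$ and $d=d(x,y)$. For $z$ between $x$ and $y$, the pair $(xz,zy)$ runs through all $(\gamma_i,\gamma_j)$ with $i+j=d$, where $i$ must be even for $51_{65}$. For $z$ outside the interval, it runs through all such pairs with $i+j=d-1$.

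For $n=3$, the missing pairs are those with $i+j=d+1$. They give exactly the forbidden triangles. For $n=6$, the following pairs occur, each in both orders.

| $i+j$ | 0 | 1 or 3 | 2 | 4 | 5 |
|---|---|---|---|---|---|
| $56_{65}$ | $ab,ac,bb,cc$ | $ab,ac,bc$ | $aa,bc$ | $ab,ac,bb,cc$ | $aa,bb,cc$ |
| $51_{65}$ | $ac,bb$ | $ab,ac,bc$ | $aa,bc$ | $ab,cc$ | $aa,bb,cc$ |

So for $56_{65}$, an $a$-edge misses only $aa$, a $b$-edge only $bc$, and a $c$-edge only $bb$ and $cc$. For $51_{65}$, an $a$-edge also misses $bb$ and a $b$-edge also misses $ab$. These are exactly the forbidden triangles.

**Step 2: finding sectors.** Take any square representation and fix a point $o$. We find permitted sectors such that
$$xy\in\{\gamma_{d(x,y)},\ \gamma_{d(x,y)-1}\}\qquad\text{for all }x\ne y.\tag{1}$$

For $23_{37}$, put $k(o)=0$ and define the other sectors by $ox=\gamma_{k(x)}$. By Step 1, condition (1) says that the triangle on $o,x,y$ is allowed.

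For $51_{65}$, the relation $b\cup\mathrm{Id}$ is an equivalence. Since $c\le a\circ b$, each class other than that of $o$ contains an $a$-neighbour of $o$. Such neighbours from different classes are joined in colour $c$, and $ccc$ is forbidden. So there are at most three classes. Giving them the sectors $0,2,4$ yields (1).

For both algebras with $n=6$, define the sign $\sigma(xy)$ to be $1$ for the colours $b$ and $\mathrm{Id}$, $-1$ for $c$, and $0$ for $a$. Put $\delta(i)=1$ for $i\in\{5,0,1\}$ and $\delta(i)=-1$ for $i\in\{2,3,4\}$. We have:

- (S1) $\sigma(xz)=\sigma(xy)\sigma(yz)$ whenever all three signs are nonzero, because $cbb$ and $ccc$ are forbidden.
- (S2) If $xy=a$, then $\sigma(xt)\sigma(ty)$ takes both values $\pm1$ as $t$ varies, because $acc$ and $abc$ are allowed.
- (S3) $\delta(i)\delta(j)=\delta(i+j)$ whenever $3$ divides one of $i$, $j$, $i+j$, because $\delta(-i)=\delta(i)$ and $\delta(i+3)=-\delta(i)$.

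Condition (1) is equivalent to the following two statements together:
$$\sigma(xy)\ne0\ \Longrightarrow\ \sigma(xy)=\delta(d(x,y)),\tag{2}$$
$$3\mid d(x,y)\ \Longrightarrow\ xy\ne a.\tag{3}$$

Now consider $56_{65}$. Let $N$ be the set of $a$-neighbours of $o$, and fix $o'\in N$. All signs within $N$ are nonzero. Every $x\ne o$ has a nonzero sign to some $z\in N$: take $z=x$ if $x\in N$, and otherwise use $b,c\le a\circ b$. Put $\beta(x)=\sigma(xz)\sigma(zo')$, which is independent of $z$ by (S1). Put $\beta(o)=1$. Define the sectors by this table.

| $k(x)$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\sigma(ox)$ | $1$ | $0$ | $-1$ | $-1$ | $0$ | $1$ |
| $\beta(x)$ | $1$ | $1$ | $1$ | $-1$ | $-1$ | $-1$ |

Suppose $\sigma(xy)\ne0$. If neither point lies in $N$, then $\sigma(xy)=\sigma(ox)\sigma(oy)$. If one of them does, then $\sigma(xy)=\beta(x)\beta(y)$. In both cases the table gives (2).

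If $3\mid d(x,y)$, then by (2) and (S3) every nonzero product $\sigma(xt)\sigma(ty)$ equals $\delta(d(x,y))$. So $xy\neq a$ by (S2), which proves (3).

**Step 3: finding the order.** Write $x\prec y$ if $xy=\gamma_{d(x,y)}\ne\gamma_{d(x,y)-1}$. By (1), any linear order extending $\prec$ shows that the colouring is circular. So it suffices to rule out cycles of $\prec$.

For $n=3$, any two points are comparable in exactly one direction. For $n=6$, this holds when their sectors differ modulo 3, and otherwise they are incomparable. A shortest cycle has no chords. It therefore has length 3, or length 4 with $n=6$.

A 3-cycle has colours $\gamma_i,\gamma_j,\gamma_l$ with $i+j+l=0$. For $n=3$ this triangle is forbidden by Step 1, since $\breve\gamma_l=\gamma_{i+j-1}$. For $n=6$, the three indices are all congruent to 1, or all congruent to 2, modulo 3. The first case gives $aaa$. In the second, an even number of them equal 5, which gives $ccc$ or $cbb$.

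In a chordless 4-cycle $x\prec y\prec x'\prec y'\prec x$, the sectors of opposite points agree modulo 3. After rotating the cycle we have $xy=x'y'=a$, and the other four pairs have nonzero sign. By (2) and (S3),
$$\sigma(xw)\sigma(wy)=\delta(d(x,y))\qquad\text{for }w\in\{x',y'\}.$$
By (S2), choose $t$ with $\sigma(xt)\sigma(ty)=-\delta(d(x,y))$. If $\sigma(tw)\ne0$, then (S1) gives $\sigma(xt)\sigma(ty)=\sigma(xw)\sigma(wy)$, a contradiction. Hence $tx'=ty'=x'y'=a$, which is forbidden. ∎

### 4.6. Containment in NP

**Corollary 4.6.** *If $\mathbf A$ has two, three or four atoms, then $\mathrm{NSP}(\mathbf A)$ is in NP.*

*Proof.* Tables 1 and 2 assign each indecomposable algebra to one of the results above. In each case realizability is in NP: we consult a finite list, test consistency, guess a tree of sums, or guess an order and sectors. For decomposable algebras, use (D) and induction on the number of atoms. ∎

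## 5. NP-hard Algebras with at most 4 Atoms

We reduce from 3-colouring [17], from Betweenness [23], and from positive not-all-equal 3-SAT [24], which we call NAE-SAT.

### 5.1. Hardness from Two Points

The gadget $R$ below is used in [8] for $19_{37}$ and $27_{65}$. It works whenever a variable can be confined to two points.

**Lemma 5.1.** *Let $p$ be a diversity atom. Suppose that the following hold in every square representation.*

1. *There is a fixed system of constraints $\Gamma(u,v,x)$, possibly with auxiliary variables, which for $uv=p$ can be satisfied exactly when $x\in\{u,v\}$.*
2. *There are fixed disjoint elements $g,h\le\overline{\mathrm{Id}}$ such that whenever $xy\le p\cup\breve p$, some $w$ has $xw\le g$ and $yw\le h$.*

*Then $\mathrm{NSP}(\mathbf A)$ is NP-hard.*

*Proof.* Consider
$$R(x,y,z):\qquad\exists w\ \bigl(xw\le g\cup\mathrm{Id},\quad yw\le h\cup\mathrm{Id},\quad w\ne z\bigr).$$
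Let $uv=p$ and $x,y,z\in\{u,v\}$. If $x=y$, then $w=x$ is forced, so $R$ says $z\ne x$. If $x\ne y$, condition 2 supplies a point $w\notin\{u,v\}$, so $R$ holds. Thus $R$ is the not-all-equal relation on $\{u,v\}$.

Given an instance of NAE-SAT, take two global variables with $uv=p$. Impose $\Gamma(u,v,x)$ on each Boolean variable $x$, and impose $R$ on each clause. ∎

### 5.2. Forbidden Monochromatic Triangles

A *twin atom* is a symmetric diversity atom $p$ with $p\circ q=q$ for all other diversity atoms $q$. The next result generalizes a theorem of Bodirsky and Knäuer [9] on symmetric atoms in primitive normal representations. It holds for any number of atoms.

**Proposition 5.2.** *If $ppp$ is forbidden for a diversity atom $p$ that is not a twin atom, then $\mathrm{NSP}(\mathbf A)$ is NP-hard.*

*Proof.* Put $P=p\cup\breve p$.

Suppose first that some allowed triangle has all its sides in $P$. Then $p$ is not symmetric and the triangle is cyclic. Take global variables $u,v,w$ forming such a triangle. Every tournament on four points contains a transitive triangle. Hence $xu,xv,xw\le P\cup\mathrm{Id}$ holds exactly when $x\in\{u,v,w\}$. Together with the constraint $\ne$, this expresses 3-colouring.

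Otherwise, the constraints $xu,xv\le P\cup\mathrm{Id}$ give condition 1 of Lemma 5.1. We check condition 2.

If $p$ is symmetric, then, since it is not a twin atom, there are distinct diversity atoms $g,h$ with $g\le p\circ h$. These have the required property.

If $p$ is not symmetric, take $h=P$ and $g=\overline{P\cup\mathrm{Id}}$. Given $xy\le P$, choose $w$ with $yw=xy$. Then $w\ne x$, and $xw\le g$ because there is no triangle within $P$. ∎

### 5.3. The Six Remaining Algebras

As in the gadgets of [8], the next proof uses forbidden triangles to force equalities.

**Proposition 5.3.** *The NSP is NP-hard for $30_{37}$, $29_{65}$, $31_{65}$ and $34_{65}$.*

*Proof.* We verify the conditions of Lemma 5.1.

For $30_{37}$, take $p=a$, $g=r$ and $h=\breve r$. Condition 2 holds because $rra$ is allowed. Let $\Gamma$ be
$$xu,xv\le a\cup\mathrm{Id},\qquad s\to u,\qquad t\to v,\qquad xs,xt\le r\cup\breve r,\qquad st=a.$$
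Since $rar$ is forbidden, $x\to s$ and $x\to t$ cannot both hold. If $s\to x$, then $xu\ne a$, so $x=u$. Likewise $t\to x$ gives $x=v$.

Conversely, for $x=u$, use $rra$ twice: choose $t$ with $u\to t\to v$, and then $s$ with $s\to u$ and $st=a$. The case $x=v$ is symmetric.

The other three algebras allow $bbb$ and $ccc$ and forbid $bcc$ and $cbb$. Take $p=c$. Condition 2 holds with $g=b$ and $h=a\cup c$, because a $b$-neighbour of one end of a $c$-edge is not a $b$-neighbour of the other. Let $\Gamma$ be
$$xu,xv\le c\cup\mathrm{Id},\qquad sx,su,st\le b\cup c,\qquad xt\le b\cup\mathrm{Id},\qquad tv\le\overline c.$$
Every triangle within $b\cup c$ is monochromatic. If $sx=b$, then $xu\ne c$, so $x=u$. If $sx=c$, then $xt\ne b$, so $t=x$, and hence $x=v$.

Conversely, for $x=u$, let $u,s,t$ form a $b$-triangle. Then $tv\ne c$ since $bcc$ is forbidden. For $x=v$, put $t=v$ and let $u,v,s$ form a $c$-triangle. ∎

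The last two problems are known to be hard from work on partial orders [11] and on orientation completion [5]. We include direct reductions.

**Proposition 5.4.** *The NSP is NP-hard for $15_{37}$ and $33_{37}$.*

*Proof.* For $15_{37}$, the realizable colourings are the finite partial orders, by Lemma 4.2. Betweenness asks for a linear order in which $y$ lies between $x$ and $z$ for each given triple $(x,y,z)$.

For each triple, require $x,y,z$ to be pairwise comparable. Add a fresh variable comparable with $x$ and incomparable with $y,z$. Add another that is comparable with $z$ and incomparable with $x,y$. These prevent $x$ and $z$ from being the middle point. So any linear extension of a solution, with ties broken arbitrarily, solves the Betweenness instance.

Conversely, start from a suitable linear order and add the fresh points one at a time. If $x$ is the greatest point of its triple, put its fresh point below exactly the points $\ge x$. If $x$ is the least, proceed dually. Treat $z$ in the same way.

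For $33_{37}$, the realizable colourings are the finite oriented graphs with no cyclic triangle. An *edge* is an ordered pair of variables constrained to be adjacent. A *link* from an edge $(x,y)$ to a disjoint edge $(s,t)$ consists of the constraints
$$y\to t,\qquad s\to x,\qquad xt\le r\cup\breve r.$$
If $x\to y$, the link forces $x\to t$ and then $s\to t$. A *wire* consists of two consecutive links through a fresh middle edge.

Given an instance of NAE-SAT, take an edge for each variable and a triangle $s_0,s_1,s_2$ of edges for each clause. If the $i$-th variable of the clause has edge $(x,y)$, add wires from $(x,y)$ to $(s_i,s_{i+1})$ and from $(y,x)$ to $(s_{i+1},s_i)$, with indices modulo 3. The sides of the triangle then copy the orientations of its three variables. As the triangle is not cyclic, every solution gives a not-all-equal assignment.

Conversely, given such an assignment, orient all wired edges accordingly. In each link put $x\to t$ if $x\to y$, and $t\to x$ otherwise. Colour all unconstrained pairs $a$. Every link joins a middle edge to a variable edge or a clause triangle, and two such blocks share at most one link. So the only triangles of arcs are the clause triangles and the triples $\{x,y,t\}$ and $\{x,s,t\}$ of the links. None of them is cyclic. ∎

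## 6. Tractable Algebras with at most 4 Atoms

Our algorithms first reject if some $f(x,x)$ does not contain $\mathrm{Id}$. They keep $f(y,x)$ equal to the converse of $f(x,y)$ by intersecting labels.

### 6.1. Tractability by Propagation

**Proposition 6.1.** *Suppose that all finite consistent colourings are realizable, and that there is a symmetric diversity atom $p$ such that every forbidden triangle of diversity atoms has exactly two sides of colour $p$. Then $\mathrm{NSP}(\mathbf A)$ is in P.*

*Proof.* Apply the following rules until nothing changes.

- Reject if a label is $0$.
- Identify distinct variables whose label is $\mathrm{Id}$, intersecting their other labels.
- If $f(x,y),f(y,z)\le p\cup\mathrm{Id}$, intersect $f(x,z)$ with $(p\cup\mathrm{Id})\circ(p\cup\mathrm{Id})$.

The rules preserve satisfiability and stop after polynomially many steps. If we have not rejected, colour each pair of distinct variables by a diversity atom below its label, using $p$ only when there is no alternative. By the third rule, any triangle with two sides of colour $p$ is allowed. So the colouring is consistent and solves the network. ∎

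This applies with $p=a$ to $22_{37}$ and $37_{37}$, and with $p=b$ to $53_{65}$, $61_{65}$ and $65_{65}$.

### 6.2. Divide and Conquer

Recursion on cuts goes back to [1]. It is used for $13_{37}$ in [10], and for $17_{37}$ and $24_{65}$ in [8]. Here it also handles all tractable decomposable algebras.

An *$S$-cut of a network* is a partition $V_1,\dots,V_k$, with $k\ge2$, such that for $i<j$ some atom of $S$ lies below all labels on $V_i\times V_j$. We can find one in polynomial time, if one exists, in two cases.

- If $S$ is closed under converse, start from singletons. Merge two blocks whenever no atom of $S$ lies below all labels between them. The current partition always refines every $S$-cut, so we end with a cut unless none exists.
- If $S=\{r\}$, compute for each $v$ the least set $U_v\ni v$ such that $r\le f(x,y)$ for all $x\notin U_v$ and $y\in U_v$. This is a reachability computation. A cut exists exactly when some $U_v\ne V$, and then $(V\setminus U_v,U_v)$ is one.

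**Lemma 6.2.** *Let $\mathcal S$ be a family of sets of these two kinds, and let $e\in A$. Suppose that:*

1. *realizable colourings are closed under $S$-sums for $S\in\mathcal S$;*
2. *every realizable colouring has an $S$-cut with $S\in\mathcal S$, or has all its colours below $e$;*
3. *satisfiability of networks with all labels below $e$ is in P.*

*Then $\mathrm{NSP}(\mathbf A)$ is in P.*

*Proof.* If the network has an $S$-cut with $S\in\mathcal S$, then by condition 1 it is satisfiable exactly when all its parts are. Recurse on the parts.

Otherwise the image of a solution has no such cut, since a cut would pull back to the network. By condition 2 we may intersect all labels with $e$, and then apply condition 3. The recursion makes fewer than $2|V|$ calls. ∎

**Corollary 6.3.** *The NSP is in P for $2_2$, $1_3$, $3_3$, $7_7$, $17_{37}$ and $24_{65}$. It is also in P for a decomposable algebra whose outer algebra is one of the first four and whose inner algebra has its NSP in P.*

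*Proof.* By Lemma 4.2, the realizable colourings of the first four algebras are the finite cliques, linear orders, tournaments and graphs. They satisfy conditions 1 and 2 with $e=\mathrm{Id}$ and the single set $S=\{a\}$, $\{r\}$, $\{r,\breve r\}$ or $\{a,b\}$, respectively. For $17_{37}$ and $24_{65}$, use Proposition 4.4 with $e=\mathrm{Id}$. Condition 3 is trivial for $e=\mathrm{Id}$.

For a decomposable algebra, take the set $S$ of the outer algebra and the decomposing equivalence $e$. Conditions 1 and 2 follow from (D), and condition 3 is the NSP of the inner algebra. ∎

**Proposition 6.4** ([10]). *$\mathrm{NSP}(13_{37})$ is in P.*

*Proof.* By Proposition 4.3, we must decide whether the network has a solution in a forest. If it has an $\{a\}$-cut, recurse on the parts.

Otherwise the image of any solution is connected, so it has a greatest point. If $v$ is mapped to that point, then so is all of $U_v$. Hence we may reject unless some $U_v$ has $\mathrm{Id}$ below all its internal labels. Given such a set, recurse on $V\setminus U_v$. Any solution there extends by mapping $U_v$ to a new greatest point. ∎

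## 7. Summary and Tables

The tables list the algebras of Theorem 2.2 by their forbidden triangles of diversity atoms.

**Table 1.** Indecomposable algebras with a forbidden monochromatic triangle.

| Realizability | Algebras and their forbidden triangles |
|---|---|
| Lemma 4.1 | $1_2$: $aaa$. $2_3$: $rrr$. $5_7$: $aaa,bbb$. $18_{37}$: all but $rra$. $25_{65}$: all but $abc$. $39_{65}$: $aaa,bbb,ccc,baa,acc,cbb$. $62_{65}$: $aaa,bbb,ccc$. |
| Lemma 4.2, flexible atom | $6_7$: $bbb$. $31_{37}$: $rrr,rr\breve r$. $35_{37}$: $rrr$. $36_{37}$: $aaa$. $32_{65}$: $bbb,ccc,bcc,cbb$. $33_{65}$: $ccc,bcc,cbb$. $55_{65}$: $bbb,ccc,cbb$. $57_{65}$: $ccc,cbb$. $59_{65}$: $bbb,cbb$. $63_{65}$: $bbb,ccc$. $64_{65}$: $ccc$. |
| Lemma 4.2, table | $19_{37}$: $aaa,arr,rar,raa$. $20_{37}$: $rrr,rr\breve r,raa$. $26_{65}$: all but $aaa,abb,abc$. $27_{65}$: $ccc,acc,caa,bcc,cbb$. $28_{65}$: all but $aaa,abb,acc,abc$. $46_{65}$: $ccc,acc,cbb$. $52_{65}$: $ccc,abb,cbb$. |
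| Proposition 4.3 | $30_{65}$: $bbb,acc,bcc,cbb$. |
| Proposition 4.5 | $23_{37}$: $aaa,rr\breve r,arr,rar$. $51_{65}$: $aaa,ccc,abb,cbb$. $56_{65}$: $aaa,ccc,cbb$. |

**Table 2.** Indecomposable algebras with no forbidden monochromatic triangle.

| Algebra | Forbidden | Realizability | NSP |
|---|---|---|---|
| $2_2$, $3_3$, $7_7$ | none | 4.2, flexible | P, 6.3 |
| $1_3$ | $rr\breve r$ | 4.2, table | P, 6.3 |
| $13_{37}$ | $rr\breve r,rra,rar$ | 4.3 | P, 6.4 |
| $15_{37}$ | $rr\breve r,rra$ | 4.2, table | NP-complete, 5.4 |
| $17_{37}$ | $rra$ | 4.4 | P, 6.3 |
| $22_{37}$ | $raa$ | 4.2, table | P, 6.1 |
| $30_{37}$ | $rar$ | 4.3 | NP-complete, 5.3 |
| $33_{37}$ | $rr\breve r$ | 4.2, flexible | NP-complete, 5.4 |
| $24_{65}$ | $abc$ | 4.4 | P, 6.3 |
| $29_{65}$ | $abb,acc,bcc,cbb$ | 4.3 | NP-complete, 5.3 |
| $31_{65}$ | $acc,bcc,cbb$ | 4.3 | NP-complete, 5.3 |
| $34_{65}$ | $bcc,cbb$ | 4.2, flexible | NP-complete, 5.3 |
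| $53_{65}$ | $abb,cbb$ | 4.2, table | P, 6.1 |
| $61_{65}$ | $cbb$ | 4.2, flexible | P, 6.1 |
| $37_{37}$, $65_{65}$ | none | 4.2, flexible | P, 6.1 |

By Lemma 3.1, the following result proves Theorem 1.2.

**Theorem 7.1.** *Let $\mathbf A$ be integral and representable, with two, three or four atoms. Then $\mathrm{NSP}(\mathbf A)$ is NP-complete if*

- *(a) $ppp$ is forbidden for some diversity atom $p$ that is not a twin atom, or*
- *(b) $\mathbf A$ is one of $15_{37}$, $30_{37}$, $33_{37}$, $29_{65}$, $31_{65}$, $34_{65}$.*

*Otherwise it is in P.*

*Proof.* NP-completeness follows from Corollary 4.6 and Propositions 5.2–5.4. Assume that (a) and (b) fail, and use induction on the number of atoms.

Suppose that $\mathbf A$ is indecomposable. If it appears in Table 2, we are done. Otherwise it has a twin atom $p$. No triangle $ppq$ with a diversity atom $q\ne p$ is allowed, since it would give $p\le p\circ q=q$. So $\mathrm{Id}\cup p$ is an equivalence relation, and it decomposes $\mathbf A$ unless it equals $1$. Thus $\mathbf A=1_2$. Its square representation has two points, so its NSP is a special case of 2-SAT.

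Now suppose that $\mathbf A$ is decomposable, with an indecomposable outer algebra. An outer diversity atom $p$ is not a twin atom of $\mathbf A$, since $p\circ q=p$ for every inner atom $q$. So the outer algebra has no forbidden monochromatic triangle. It has at most three atoms and is therefore $2_2$, $1_3$, $3_3$ or $7_7$.

The inner algebra also has at most three atoms. It fails (a), because an inner atom that is a twin atom of $\mathbf A$ is also one of the inner algebra. Its NSP is in P by induction, and Corollary 6.3 applies. ∎

Our reductions also give the second theorem of [8]. A square representation is *normal* if it is homogeneous and satisfies every consistent atomic network. For pp-constructions see [3, 4]. We use the standard facts that they compose, and that both $K_3$ and $(\mathbb Q;\mathrm{Betw})$ pp-construct $(\{0,1\};\mathrm{NAE})$.

**Corollary 7.2.** *Let $\mathfrak B$ be a countable normal representation of an algebra $\mathbf A$ with at most four atoms. Then $\mathfrak B$ pp-constructs $(\{0,1\};\mathrm{NAE})$, or $\mathrm{CSP}(\mathfrak B)$ and $\mathrm{NSP}(\mathbf A)$ are in P.*

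*Proof.* The two problems coincide. Since $\mathfrak B$ is square, $\mathbf A$ is simple or trivial. By the proofs of Lemma 3.1 and Theorem 7.1, it suffices to inspect the reductions of Section 5.

In Lemma 5.1, take the triples $(u,v,x)$ with $uv=p$ and $\Gamma(u,v,x)$. Relate three of them if they share $u,v$ and their last coordinates satisfy $R$. This pp-interprets a disjoint union of copies of $(\{0,1\};\mathrm{NAE})$. The 3-colouring reduction likewise gives a disjoint union of copies of $K_3$.

For $15_{37}$, the gadget defines a ternary structure on $\mathfrak B$. It maps to $(\mathbb Q;\mathrm{Betw})$ by a linear extension. An embedding of the chain $\mathbb Q$ into $\mathfrak B$ gives a homomorphism back.

For $33_{37}$, the clause gadget defines a ternary relation on ordered adjacent pairs. Orientation is a homomorphism to $(\{0,1\};\mathrm{NAE})$. Applying the reduction to that structure itself, viewed as a satisfiable instance, gives a homomorphism back. ∎
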